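\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quenched Limit Theorems for Planar Random Walks in Arbitrary Random Sceneries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $Z_n=\sum_{k=1}^n\xi(S_k)$, where $S$ is a random walk on $\Z^d$ and $\xi$ is an independent i.i.d.\ scenery. For centered planar walks with finite variance, Guillotin-Plantard, Poisat and dos Santos proved a functional central limit theorem under the quenched law, that is, given $\xi$, when the scenery has a logarithmic moment beyond the second. We show that a second moment is necessary and sufficient, and that this is so for every walk not confined to a line. More generally, for every such walk and every scenery law, annealed functional limit theorems imply quenched ones, and the Kolmogorov distance between the quenched and annealed laws of $Z_n$ is almost surely eventually at most $C\sqrt{\log\log n/\log n}$, with $C$ an absolute constant. This rate is optimal: for centered planar walks and sceneries with finite variance, the distance obeys a law of the iterated logarithm with constant $\sqrt{(\log 2)/\pi}$.
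\end{abstract}

\section{Introduction}

Attach i.i.d.\ real random variables $\xi(x)$, the \emph{scenery}, to the sites of $\Z^d$, and let an independent random walk $S$ collect the value at each site it steps on. The total $Z_n=\xi(S_1)+\dots+\xi(S_n)$ is the random walk in random scenery (RWRS) of Kesten and Spitzer \cite{KS79} and Borodin \cite{Bor79}.

Most of the theory concerns the \emph{annealed} law, under which both $S$ and $\xi$ are random. For centered planar walks with finite variance, Bolthausen \cite{Bo89} obtained a Brownian limit on the scale $\sqrt{n\log n}$ when the scenery is centered and square integrable. Castell, Guillotin-Plantard and P\`ene \cite{CGP13} obtained stable limits for heavy-tailed sceneries. Positive sceneries along general walks appear in the work of Fontes and Mathieu \cite{FM} and of \v{C}ern\'y and Wassmer \cite{CW} on trap models.

Less is known about the \emph{quenched} law, under which the scenery is frozen. Ben Arous and \v{C}ern\'y \cite{BAC07} treated simple random walk in a positive scenery with tail index less than one. Guillotin-Plantard and Poisat \cite{GP} proved a quenched functional central limit theorem for walks with finite variance in $d\ge3$, and for walks attracted to a strictly stable law of index $\alpha<d\wedge2$. Guillotin-Plantard, Poisat and dos Santos \cite{GPS} proved it for centered planar walks with finite variance, assuming that $\EE[\xi(0)^2(\log^+|\xi(0)|)^\chi]<\infty$ for some $\chi>0$. The second-moment theorem of Cohen and Conze \cite{CC} is also called quenched, but it freezes the walk and averages over the scenery, which is a different question. For simple random walk on $\Z$, the annealed limit theorem has no quenched counterpart \cite{GHS}.

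We remove the logarithmic moment from the theorem of \cite{GPS}, together with all moment and centering assumptions on the walk. This follows from a comparison of the quenched and annealed laws that holds for every scenery law. We also find the optimal rate in this comparison, and the exact constant in the setting of \cite{Bo89}.

\section{Notation, assumptions and results}

Let $S=(S_n)_{n\ge0}$ be a random walk on $\Z^d$ with i.i.d.\ increments and $S_0=0$. Let $\xi=(\xi(x))_{x\in\Z^d}$ be i.i.d., real valued and independent of $S$. We write $\PP$ for the joint law and $P$ for the law of $S$. Put
\[
N_n(x):=\sum_{i=1}^n\ind{\{S_i=x\}},\qquad Z_n:=\sum_xN_n(x)\xi(x),\qquad V_n:=\sum_xN_n(x)^2,
\]
\[
v_n:=E[V_n],\qquad g_n:=\sum_{i=0}^nP(S_i=0),\qquad S[h,n]:=\{S_i\colon h\le i\le n\},
\]
and $R_n:=S[1,n]$. Under $\PP$ the sequence $(\xi(S_i))_{i\ge0}$ is stationary. For an integrable random variable $f$ we write
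\[
\Delta f:=\EE[f\mid\xi]-\EE[f].
\]
Unless stated otherwise, $C$ is an absolute constant whose value may vary, and subscripts indicate dependence, with $C_S$ depending on the law of the walk. The threshold implicit in ``for large $n$'' may depend on that law.

We use three assumptions. Only the first is in force throughout.

\paragraph{(A1)} The support of $S_1$ is not contained in a line through the origin.

\paragraph{(A2)} $\EE[\xi(0)]=0$ and $\EE[\xi(0)^2]=1$.

\paragraph{(A3)} $d=2$, and $S_1$ is centered with a finite non-singular covariance matrix $\Sigma$.

\begin{theo}\label{th:clt}
Assume (A1). The process $(Z_{\lfloor nt\rfloor}/\sqrt{v_n})_{t\ge0}$ converges weakly in the Skorohod topology to a standard Brownian motion under $\PP(\cdot\mid\xi)$, for $\PP$-a.e.\ $\xi$, if and only if (A2) holds.
\end{theo}

If (A3) holds and the support of $S_1$ generates $\Z^2$, then $v_n\sim n\log n/(\pi\sqrt{\det\Sigma})$. Thus Theorem~\ref{th:clt} contains the theorem of \cite{GPS} with $\chi=0$. The next two results assume nothing about the law of $\xi(0)$.

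\begin{theo}\label{th:transfer}
Assume (A1). Let $b_n>0$, $c_n\in\R$ and $X^{(n)}_t:=(Z_{\lfloor nt\rfloor}-c_nt)/b_n$. Let $X$ be a c\`adl\`ag process without fixed discontinuities such that $X_1$ is not a.s.\ constant. Give $D[0,\infty)$ either the $J_1$ or the $M_1$ topology. Then $X^{(n)}$ converges weakly to $X$ under $\PP$ if and only if it does so under $\PP(\cdot\mid\xi)$ for $\PP$-a.e.\ $\xi$.
\end{theo}

\begin{theo}\label{th:rate}
Assume (A1), and let
\[
D_n:=\sup_{z\in\R}\big|\PP(Z_n\le z\mid\xi)-\PP(Z_n\le z)\big|.
\]
There is an absolute constant $C$ such that
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\sqrt{\frac{\log n}{\log\log n}}\;D_n\le C\qquad\PP\text{-a.s.}
\end{equation}
For $0<t_1<\dots<t_m$, the same bound holds for the uniform distance between the quenched and annealed distribution functions of $(Z_{\lfloor nt_1\rfloor},\dots,Z_{\lfloor nt_m\rfloor})$, with $C$ depending only on $t_1,\dots,t_m$.
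\end{theo}

The rate in \eqref{eq:rate} cannot be improved.

\begin{theo}\label{th:lil}
Under (A2) and (A3),
\[
\limsup_{n\to\infty}\sqrt{\frac{\log n}{\log\log n}}\;D_n=\sqrt{\frac{\log2}{\pi}}\qquad\PP\text{-a.s.}
\]
\end{theo}

\noindent\textbf{Remarks:} (1) By Theorem~\ref{th:rate}, any annealed convergence of finite-dimensional distributions also holds under the quenched law. This applies to the convergence of $Z_{\lfloor nt\rfloor}/(n^{1/\beta}(\log n)^{1-1/\beta})$ to a $\beta$-stable L\'evy process in \cite[Theorem 1]{CGP13}, for the whole range $0<\beta\le2$.

(2) The proofs of Theorems~\ref{th:clt}--\ref{th:rate} use (A1) only through Lemma~\ref{lem:hit}. They therefore also cover the Cauchy-type walks on $\Z$ considered in \cite{GPS}, with constants depending on the walk. Indeed, for these walks $\sup_xP(S_n=x)=O(1/n)$ and $g_n\asymp\log n$, so the lemma follows from the first inequality in \eqref{eq:hit1}. We do not classify the other one-dimensional walks.

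\section{Outline of the proofs}

As in \cite{GPS}, we follow Bolthausen and Sznitman \cite{BS02} in proving that quenched expectations concentrate along a sparse sequence of times. The source of concentration is different. Suppose that a bounded functional reads the scenery on a random set which contains any given site with probability at most $\delta$. Then its quenched expectation is as concentrated as an average of $1/\delta$ independent copies, whatever the functional and the scenery law. This is a consequence of Finner's inequality \cite{Fi92}, and is a weighted version of the tail bound for read-$k$ families of Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS}. Related variance bounds appear in \cite{GaPe}.

In Section~\ref{sec:rw} we show that, under (A1), the set $S[n,2n]$ has $\delta\le C/\log n$. The whole range does not have small $\delta$, so the first steps must be removed. (Small times are also treated separately by Mourrat \cite{Mo} for trap models.) In Section~\ref{sec:clt} we bound the cost of this truncation uniformly over all scenery laws, and deduce Theorems~\ref{th:clt} and~\ref{th:transfer}. In Section~\ref{sec:rate} we prove Theorem~\ref{th:rate} by chaining with brackets, a method from empirical process theory \cite{Os87}. In Section~\ref{sec:lil} we prove Theorem~\ref{th:lil} by showing that, to first order, the quenched law is a random shift of the annealed law.

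\section{Random walks in two or more dimensions}\label{sec:rw}

Under (A1), the group generated by the support of $S_1$ is isomorphic to $\Z^{d'}$ for some $d'\ge2$. We may and do assume from now on that this group is $\Z^d$. This reduction preserves (A3). Let
\[
\phi(\theta):=E[e^{i\theta\cdot S_1}],\qquad\psi:=1-\phi.
\]
Then $\operatorname{Re}\psi\ge0$, and $\psi$ vanishes in $[-\pi,\pi]^d$ only at $0$.

\begin{lem}\label{lem:hit}
For large $n$, $\sup_xP(x\in S[n,2n])\le C/\log n$. Consequently, for large $h$ and all $n\ge2h$,
\begin{equation}\label{eq:hit}
\sup_xP(x\in S[h,n])\le C\,\frac{\log(n/h)}{\log h}.
\end{equation}
\end{lem}

\begin{proof}
Integrals are over $[-\pi,\pi]^d$ with normalized Lebesgue measure. For $u>0$ put
\[
I(u):=\int\frac1{u+|\psi|},\qquad A(u):=\int\frac u{(u+|\psi|)^2}.
\]
Let $s=1/n$. In the expansion $s(s+\psi)^{-2}=\sum_{k\ge0}s(k+1)(1+s)^{-k-2}\phi^k$, the coefficients with $n\le k\le3n$ are at least $e^{-5}$. Also $|s+\psi|^2\ge(s+|\psi|)^2/2$. The strong Markov property and Fourier inversion give
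\begin{equation}\label{eq:hit1}
g_n\,P(x\in S[n,2n])\le\sum_{k=n}^{3n}P(S_k=x)\le2e^5A(s).
\end{equation}
It remains to prove that $A(s)\log n\le Cg_n$ for large $n$.

The expected number of visits to $0$ during any $n$ consecutive times is at most $g_n$, and $(1+s)^n\ge2$. Hence
\begin{equation}\label{eq:green}
\int\frac{\operatorname{Re}\psi}{(s+|\psi|)^2}\le\int\operatorname{Re}\frac1{s+\psi}=\sum_{k\ge0}\frac{P(S_k=0)}{(1+s)^{k+1}}\le2g_n.
\end{equation}
For $|w|=1$ we have $1-w^2=2(1-w)-(1-w)^2$ and $|1-w|^2=2\operatorname{Re}(1-w)$. Therefore
\begin{equation}\label{eq:double}
|\psi(2\theta)|\le2|\psi(\theta)|+2\operatorname{Re}\psi(\theta)\le4|\psi(\theta)|.
\end{equation}
The first inequality in \eqref{eq:double} implies
\[
\frac2{s+|\psi(2\theta)|}\ge\frac1{s+|\psi(\theta)|}-\frac{\operatorname{Re}\psi(\theta)}{(s+|\psi(\theta)|)^2}.
\]
Integrate this over $[-\pi/2,\pi/2]^d$, outside which $|\psi|$ is bounded below. By \eqref{eq:green} we get $2^{1-d}I(s)\ge I(s)-C_S-2g_n$. Since $d\ge2$,
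\begin{equation}\label{eq:I}
I(s)\le4g_n+C_S.
\end{equation}

The same change of variables and the second inequality in \eqref{eq:double} give $A(4u)\ge A(u)-C_Su$ for all $u>0$. Thus $A(s)\le A(4^js)+C_S4^js$ for $j\ge0$. Moreover
\[
I(u)-I(4u)=\int\frac{3u}{(u+|\psi|)(4u+|\psi|)}\ge\frac34A(u).
\]
Summing over $0\le j\le\log_4\sqrt n$, we obtain
\[
A(s)\log_4\sqrt n\le\tfrac43\big(I(s)-I(4\sqrt s)\big)+C_S\sqrt s.
\]
If $g_n\to\infty$, the right side is at most $6g_n$ for large $n$, by \eqref{eq:I}. Otherwise $I$ is bounded and monotone, so the right side tends to $0$, while $g_n\ge1$. This proves the first claim, and \eqref{eq:hit} follows by a union bound over the intervals $[2^ih,2^{i+1}h]$.
\end{proof}

The following properties are classical under (A3), and slow variation is known for general planar walks (see \cite[Remark 2]{FM}). We derive them from Lemma~\ref{lem:hit}.

\begin{lem}\label{lem:lt}
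\begin{enumerate}
\item[(i)] $g_n$ is slowly varying, $v_n\sim n(2g_n-1)$, $v_n\le2ng_n$ and $E|R_n|\le2n/g_n$.
\item[(ii)] $\|V_n\|_p\le2p\,ng_n$ for integers $p\ge1$, and $\max_xN_n(x)^2/v_n\to0$ in probability.
\item[(iii)] $V_n/v_n\to1$ in $L^1$. For $0<t<t'$, the expected number of pairs $(i,l)$ with $1\le i\le nt<l\le nt'$ and $S_i=S_l$ is $o(v_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sequence $g_n$ is nondecreasing and $g_{2n}-g_n\le g_nP(0\in S[n,2n])=o(g_n)$, so it is slowly varying. The claims on $v_n$ follow from $v_n=\sum_{i=0}^{n-1}(2g_i-1)$. Finally, $2n=\sum_xE[N_{2n}(x)]\ge g_nE|R_n|$.

(ii) Let $\nu_i$ count the times $l\in[i,i+n]$ with $S_l=S_i$. The Markov property gives $E[\nu_i^p]\le p!\,g_n^p$. Now use $V_n\le2\sum_{i=1}^n\nu_i$ and $E[\max_xN_n(x)^4]\le24ng_n^4=o(v_n^2)$.

(iii) By (i), $v_{\lfloor nt\rfloor}/v_n\to t$. Fix an integer $r$. Cutting the path into pieces shows that $V_n\ge V'$, where $V'$ is a sum of $r$ independent copies of $V_{\lfloor n/r\rfloor}$. Then $E|V_n-V'|=o(v_n)$, and $\limsup_n\operatorname{Var}(V')/v_n^2\le C/r$ by (ii). Letting $r\to\infty$ proves the first claim. The expectation in the second is $\frac12(v_{\lfloor nt'\rfloor}-v_{\lfloor nt\rfloor}-v_{\lfloor nt'\rfloor-\lfloor nt\rfloor})$.
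\end{proof}

\section{Proof of Theorems~\ref{th:clt} and~\ref{th:transfer}}\label{sec:clt}

We use two classical inequalities. The first is due to Esseen \cite{Es68}. If $\zeta_1,\dots,\zeta_r$ are independent and $\widetilde\zeta_i$ is the difference of two independent copies of $\zeta_i$, then for $\ell>0$,
\begin{equation}\label{eq:esseen}
\sup_z\PP\Big(z\le\sum_i\zeta_i\le z+\ell\Big)\le C\Big(\sum_i\EE\big[1\wedge(\widetilde\zeta_i/\ell)^2\big]\Big)^{-1/2}.
\end{equation}
The second is due to Newman and Wright \cite[Theorem 2 and the proof of Theorem 3]{NW81}. If $T_1,\dots,T_h$ are the partial sums of centered, square integrable, associated variables and $\sigma^2=\EE[T_h^2]$, then
\begin{equation}\label{eq:NW}
\EE\Big[\max_{i\le h}T_i^2\Big]\le2\sigma^2,\qquad
\PP\Big(\max_{i\le h}|T_i|\ge x\Big)\le2\,\PP\big(|T_h|\ge x-\sqrt2\,\sigma\big).
\end{equation}
Given $S$, the values of any i.i.d.\ field along the walk are associated, since they are nondecreasing functions of independent variables.

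\subsection{Truncation}

Let $\widetilde\xi$ be the difference of two independent copies of $\xi(0)$, and set
\[
L(u):=\EE\big[1\wedge(\widetilde\xi/u)^2\big],\qquad u>0.
\]
The function $L$ is continuous, with $L(0+)=\PP(\widetilde\xi\ne0)$ and $L(\infty)=0$.

\begin{lem}\label{lem:anti}
For $u>0$ and $n'\ge n\ge1$,
\[
\sup_z\PP(z\le Z_{n'}\le z+ug_n)\le C\big(nL(u)/g_n\big)^{-1/5}.
\]
\end{lem}

\begin{proof}
Let $M=nL(u)/g_n$ and $K=M^{1/5}$. We may assume $M\ge1$. By Lemma~\ref{lem:lt}(i), with probability at least $1-4/K$ we have $|R_n|\le Kn/g_n$ and $V_n\le Kng_n$. On this event, the sites with $N_n(x)\ge g_n/(2K)$ carry total local time at least $n/2$. By the Cauchy--Schwarz inequality there are at least $n/(4Kg_n)$ of them. Hence
\[
\sum_x\EE\Big[1\wedge\Big(\frac{N_{n'}(x)\widetilde\xi}{ug_n}\Big)^2\,\Big|\,S\Big]\ge L(u)\sum_x\Big(1\wedge\frac{N_n(x)^2}{g_n^2}\Big)\ge\frac M{16K^3}.
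\]
Applying \eqref{eq:esseen} given $S$ yields the bound $4/K+CK^{3/2}M^{-1/2}\le CM^{-1/5}$.
\end{proof}

The next proposition provides a scale $\ell$ which is large for the first $\eps n$ steps and small for $Z_n$.

\begin{pr}\label{pr:trunc}
There is $n_0$, depending only on the law of the walk, such that for all $n\ge n_0$ and $\eps\in(0,1]$ there are numbers $\ell\ge0$ and $\mu\in\R$ with
\begin{align}
\PP\Big(\max_{0\le i\le\eps n}|Z_i-i\mu|>\ell\Big)&\le C\eps^{1/20},\label{eq:short}\\
\sup_{n'\ge n}\,\sup_z\,\PP(z<Z_{n'}\le z+\ell)&\le C\eps^{1/20}.\label{eq:long}
\end{align}
\end{pr}

\begin{proof}
By Potter's bounds for slowly varying sequences, we can choose $n_0$ so that $g_n/g_h\le2\sqrt{n/h}$ whenever $n\ge n_0$ and $1\le h\le n$. For $h=\lfloor\eps n\rfloor$ this gives $h/g_h\le2\sqrt\eps\,n/g_n$.

Adding a constant to the scenery only changes $\mu$, so we assume that $0$ is a median of $\xi(0)$. Then $\PP(|\xi(0)|>t)\le2\PP(|\widetilde\xi|>t)$ for $t\ge0$, and hence $\EE[1\wedge(\xi(0)/u)^2]\le2L(u)$.

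If $L(0+)\le\eps^{-1/4}g_n/n$, take $\ell=\mu=0$. Then \eqref{eq:long} is trivial, and the probability in \eqref{eq:short} is at most $E|R_h|\,\PP(\xi(0)\ne0)\le8\eps^{1/4}$.

Otherwise choose $u$ with $L(u)=\eps^{-1/4}g_n/n$, and set
\[
\ell:=ug_n,\qquad\xi_u(x):=\xi(x)\ind{\{|\xi(x)|\le u\}},\qquad\mu:=\EE[\xi_u(0)].
\]
Lemma~\ref{lem:anti} gives \eqref{eq:long}. Apply \eqref{eq:NW}, given $S$, to the field $\xi_u-\mu$. The probability in \eqref{eq:short} is then at most
\[
E|R_h|\,\PP(|\xi(0)|>u)+\frac{2v_h\EE[\xi_u(0)^2]}{\ell^2}\le12L(u)\frac h{g_h}\le24\eps^{1/4}.\qedhere
\]
\end{proof}

\subsection{Control of the truncated version}

\begin{lem}\label{lem:conc}
Let $\omega$ be a random element of a countable set, independent of $\xi$. Let $f=f(\omega,\xi)$ be bounded and measurable, and suppose that $f(\omega,\cdot)$ depends only on the scenery in a finite set $\Lambda_\omega$. If $\delta>0$ and $\sup_x\PP(x\in\Lambda_\omega)\le\delta$, then for all $t>0$,
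\[
\PP\Big(|\Delta f|>\|f\|_2\sqrt{2\delta t}+\|f\|_\infty\,\delta t\Big)\le2e^{-t}.
\]
\end{lem}

\begin{proof}
Finner's inequality \cite{Fi92} states the following. Let finitely many functions $G_a\ge0$ depend only on the scenery in finite sets $\Lambda_a$, and let $w_a\ge0$ satisfy $\sum_{a\colon x\in\Lambda_a}w_a\le1$ for every $x$. Then
\[
\EE\Big[\prod_aG_a^{w_a}\Big]\le\prod_a\EE[G_a]^{w_a}.
\]
(It is proved by integrating one site at a time with H\"older's inequality.)

Let $\bar f=f-\EE f$ and $p_a=\PP(\omega=a)$. Take $w_a=p_a/\delta$ and $G_a=\exp(\lambda\delta\bar f(a,\cdot))$. The inequality extends to this countable family by bounded convergence. Together with Jensen's inequality, it gives
\[
\log\EE\big[e^{\lambda\Delta f}\big]\le\frac1\delta\sum_ap_a\log\EE[G_a]\le\frac1\delta\log\EE\big[e^{\lambda\delta\bar f}\big].
\]
Since $|\bar f|\le2\|f\|_\infty$, expanding the exponential bounds the right side by
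\[
\frac{\lambda^2\delta\|f\|_2^2}{2(1-|\lambda|\delta\|f\|_\infty)}\qquad\text{when }|\lambda|\delta\|f\|_\infty<1.
\]
The claim follows from Chernoff's bound, as in the proof of Bernstein's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transfer}]
Quenched convergence implies annealed convergence by averaging. Assume annealed convergence, and first consider $n=n_k:=\lfloor e^{\sqrt k}\rfloor$.

Apply Proposition~\ref{pr:trunc} with $\eps=k^{-40}$, and let $B_k$ be the event in \eqref{eq:short}. Since $\PP(B_k)\le Ck^{-2}$, we have $\PP(B_k\mid\xi)\to0$ a.s. Also $\ell/b_n\to0$. Otherwise, by \eqref{eq:long}, the probability that $X_1^{(n)}$ lies in any given bounded interval would tend to $0$ along a subsequence, contradicting tightness.

Let $h=\lfloor\eps n\rfloor$, and define $\widetilde X^{(n)}$ like $X^{(n)}$, but with the summands $\xi(S_i)$, $i\le h$, replaced by $\mu$. Fix an integer $T$ and a bounded measurable $F\colon D[0,T]\to\R$ which is Lipschitz for the uniform norm. Then
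\[
|F(X^{(n)})-F(\widetilde X^{(n)})|\le C_F(\ind{B_k}+\ell/b_n).
\]
The variable $F(\widetilde X^{(n)})$ reads the scenery only on $S[h,Tn]$. By \eqref{eq:hit}, Lemma~\ref{lem:conc} applies to it with $\delta=C_Tk^{-1/2}\log k$. Taking $t=2\log k$ and using the Borel--Cantelli lemma, we get $\Delta F(\widetilde X^{(n_k)})\to0$, and hence $\Delta F(X^{(n_k)})\to0$, almost surely.

Both topologies on $D[0,T]$ are given by separable metrics dominated by the uniform distance \cite{Wh02}, so countably many such $F$ determine weak convergence. Since $X$ has no fixed discontinuities, convergence to $X$ in $D[0,\infty)$ is equivalent to convergence in $D[0,T]$ for all integers $T$. Thus $X^{(n_k)}$ converges to $X$ under $\PP(\cdot\mid\xi)$ for a.e.\ $\xi$.

For $n_k\le n<n_{k+1}$ we have the identity
\begin{equation}\label{eq:interp}
X_t^{(n)}=\alpha_nX^{(n_k)}_{\lambda_nt}+\beta_nt,
\end{equation}
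where $\lambda_n=n/n_k\to1$, $\alpha_n=b_{n_k}/b_n$ and $\beta_n=(\lambda_nc_{n_k}-c_n)/b_n$. Under $\PP$, both $X_1^{(n)}$ and $X^{(n_k)}_{\lambda_n}$ converge in law to the non-degenerate variable $X_1$. By convergence of types, $\alpha_n\to1$ and $\beta_n\to0$. These numbers are deterministic, so \eqref{eq:interp} extends the quenched convergence to the full sequence.
\end{proof}

\subsection{The Brownian case}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
Assume (A2). By Theorem~\ref{th:transfer} it suffices to prove annealed convergence, for which we follow the method of \cite{Bo89}.

Let $0=t_0<\dots<t_m$ and $a_1,\dots,a_m\in\R$. Given $S$, the variable
\[
v_n^{-1/2}\sum_ja_j\big(Z_{\lfloor nt_j\rfloor}-Z_{\lfloor nt_{j-1}\rfloor}\big)
\]
is a weighted sum of the $\xi(x)$. By Lemma~\ref{lem:lt}, the largest absolute weight tends to $0$ and the sum of squared weights tends to $\sum_ja_j^2(t_j-t_{j-1})$, both in probability. Lindeberg's theorem gives convergence of the finite-dimensional distributions.

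For tightness, fix $\eta>0$, take $\eps>0$ small and let $h=\lceil\eps n\rceil$. Let $G$ be standard normal. By \eqref{eq:NW} given $S$, and since $V_h/v_n\to\eps$ in probability,
\[
\limsup_n\PP\Big(\max_{i\le h}|Z_i|\ge\eta\sqrt{v_n}\Big)\le2\,\PP\big(|G|\ge\eta/\sqrt\eps-\sqrt2\big).
\]
The right side is $o(\eps)$ as $\eps\to0$. As $Z$ has stationary increments, tightness follows.

Conversely, quenched convergence implies that $Z_n/\sqrt{v_n}$ is asymptotically standard normal under $\PP$. Put $u_n=\sqrt{v_n}/g_n$, so that $u_n\to\infty$ and $u_n^2\le2n/g_n$. Since $\PP(0\le Z_n\le u_ng_n)$ has a positive limit, Lemma~\ref{lem:anti} shows that
\[
\EE[\widetilde\xi^{\,2}\wedge u_n^2]\le2nL(u_n)/g_n
\]
stays bounded. Hence $\widetilde\xi$, and therefore $\xi(0)$, is square integrable. By the first part, $(Z_n-n\EE\xi(0))/\sqrt{v_n}$ converges to a centered normal law with variance $\operatorname{Var}\xi(0)$. Since $n/\sqrt{v_n}\to\infty$, (A2) follows.
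\end{proof}

\section{Proof of Theorem~\ref{th:rate}}\label{sec:rate}

Fix integers $m\ge1$ and $T\ge2$. In this section $C$ may depend on $m$ and $T$, and on nothing else. For large $k$ put
\[
N:=2^k,\qquad\rho_k:=\sqrt{\frac{\log\log N}{\log N}},\qquad J:=\lceil80\log_2k\rceil.
\]
Let $\mathcal F_k$ be the class of all indicators
\[
f=\ind{\{Z_{n_1}\le z_1,\dots,Z_{n_m}\le z_m\}},\qquad N\le n_i<TN,\quad z_i\in\R.
\]

\subsection{Finite approximations}

Let $1\le j\le J$ and $h=2^{k-j}$. Take $\ell$ and $\mu$ from Proposition~\ref{pr:trunc} with $n=N/2$ and $\eps=2^{1-j}$. For integers $a\ge0$, the events
\[
B_a:=\Big\{\max_{0\le i\le h}|Z_{ah+i}-Z_{ah}-i\mu|>\ell\Big\}
\]
have probability at most $C2^{-j/20}$. For $2^j\le a<T2^j$ put $Y_a:=Z_{ah}-Z_h$. This variable has the law of $Z_{(a-1)h}$, and $(a-1)h\ge N/2$, so \eqref{eq:long} applies to it.

Let $\mathcal H_a$ consist of $\emptyset$, $\R$ and the half-lines $(-\infty,q_i)$ and $(-\infty,q_i]$, where
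\[
q_i:=\inf\{q\colon\PP(Y_a\le q)\ge i2^{-j}\},\qquad0<i<2^j.
\]
Every half-line $(-\infty,y]$ lies between two members of $\mathcal H_a$ whose probabilities under the law of $Y_a$ differ by at most $2^{-j}$.

Given $n\in[N,TN)$ and $z\in\R$, set $a=\lfloor n/h\rfloor$ and $y=z-(n-ah+h)\mu$. Outside $B_0\cup B_a$ we have $|(Z_n-z)-(Y_a-y)|\le2\ell$. Let $H^-$ be the largest member of $\mathcal H_a$ contained in $(-\infty,y-2\ell]$, and $H^+$ the smallest one containing $(-\infty,y+2\ell]$. Then
\[
\big|\ind{\{Z_n\le z\}}-\ind{\{Y_a\in H^-\}}\big|\le\ind{B_0\cup B_a\cup\{Y_a\in H^+\setminus H^-\}},
\]
and by \eqref{eq:long},
\[
\PP(Y_a\in H^+\setminus H^-)\le2^{1-j}+\PP(y-2\ell<Y_a\le y+2\ell)\le C2^{-j/20}.
\]

For $f\in\mathcal F_k$, carry out this construction for each pair $(n_i,z_i)$. Let $f_j$ be the indicator of the intersection of the $m$ events $\{Y_a\in H^-\}$, and $e_j$ the indicator of the union of the $m$ events $B_a\cup\{Y_a\in H^+\setminus H^-\}$. We have
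\begin{equation}\label{eq:bracket}
|f-f_j|\le\ind{B_0}+e_j,\qquad\PP(B_0)+\EE[e_j]\le C2^{-j/20}.
\end{equation}
As $f$ ranges over $\mathcal F_k$, there are at most $(T2^{3j+2})^m\le e^{Cj}$ different pairs $(f_j,e_j)$. Both functions read the scenery only on $S[h,TN]$, and by \eqref{eq:hit} this set contains any given site with probability at most $Cj/k$. The event $B_0$ depends on $j$ and $k$, but not on $f$. Finally, set $f_0:=0$.

\subsection{Chaining}

\begin{pr}\label{pr:chain}
For each fixed $j\ge0$, almost surely,
\[
\limsup_{k\to\infty}\rho_k^{-1}\sup_{f\in\mathcal F_k}|\Delta(f-f_j)|\le\eta_j:=C\sum_{i>j}i\,2^{-i/40}.
\]
\end{pr}

\begin{proof}
Let $1\le i\le J$. The functions $f_i-f_{i-1}$ and $e_i$, for $f\in\mathcal F_k$, form a family of at most $e^{Ci}$ elements. They are bounded by $1$, and by \eqref{eq:bracket} their $L^2$ norms are at most $C2^{-i/40}$. Apply Lemma~\ref{lem:conc} to each of them, with $\delta=Ci/k$ and $t=C'i+2\log k$. If $C'$ is large enough, the failure probabilities over all functions and all $i$ sum to at most $Ck^{-2}$. Hence, almost surely for large $k$, for all $f\in\mathcal F_k$ and $1\le i\le J$,
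\begin{equation}\label{eq:links}
|\Delta(f_i-f_{i-1})|+|\Delta e_i|\le Ci\,2^{-i/40}\rho_k+C\frac{(\log k)^2}k.
\end{equation}

At level $J$ we have $\PP(B_0)+\EE[e_J]\le Ck^{-4}$. By Markov's inequality and the Borel--Cantelli lemma, $\PP(B_0\mid\xi)\le k^{-2}$ for large $k$, almost surely. Then \eqref{eq:bracket} and \eqref{eq:links} give, uniformly in $f$,
\[
|\Delta(f-f_J)|\le|\Delta e_J|+Ck^{-2}=o(\rho_k).
\]
Now sum \eqref{eq:links} over $j<i\le J$, and note that $J(\log k)^2/k=o(\rho_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Take $T=\lceil2t_m/t_1\rceil$, and choose $k$ with $2^k\le nt_1<2^{k+1}$. All the times $\lfloor nt_i\rfloor$ lie in $[N,TN)$, and $\rho_k\sim\sqrt{\log\log n/\log n}$. Apply Proposition~\ref{pr:chain} with $j=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:lil}}\label{sec:lil}

Assume (A2) and (A3). Recall that the support of $S_1$ generates $\Z^2$. We use the standard estimates (see \cite{Sp76})
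\begin{equation}\label{eq:std}
\sup_xP(S_i=x)\le\frac{C_S}{i+1},\qquad|\psi(\theta)|\ge\frac{|\theta|^2}{C_S},\qquad g_n\sim\frac{\log n}{2\pi\sqrt{\det\Sigma}},
\end{equation}
the second one for $\theta\in[-\pi,\pi]^2$. Fix an integer $a\ge2$, and now write
\[
h:=2^k,\qquad Y:=Z_{ah}-Z_h,\qquad\sigma_k^2:=\EE[Y^2]=v_{(a-1)h},
\]
\[
\kappa_a:=\frac1{2(a-1)}\int_1^a\!\!\int_1^a\frac{dt\,dt'}{t+t'}=\frac{a\log(2a)-(a+1)\log(a+1)+\log2}{a-1}.
\]
Note that $\kappa_a\to\log2$ as $a\to\infty$.

\subsection{The quenched mean}

\begin{lem}\label{lem:mean}
If in addition the scenery is bounded, then almost surely
\[
\limsup_{k\to\infty}\frac{|\EE[Y\mid\xi]|}{\sigma_k\rho_k}=\sqrt{2\kappa_a}.
\]
\end{lem}

\begin{proof}
Here constants may depend on $a$ and on both laws. We have $\EE[Y\mid\xi]=\sum_xw_k(x)\xi(x)$, where $w_k(x)=\sum_{h<i\le ah}P(S_i=x)\le C$.

Use Parseval's identity and substitute $\theta=u/\sqrt h$. The function $h^{-1}\sum_{h<i\le ah}\phi(u/\sqrt h)^i$ converges to $\int_1^ae^{-t\,u\cdot\Sigma u/2}dt$, and by \eqref{eq:std} its modulus is at most $C(1\wedge|u|^{-2})$. Dominated convergence gives
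\[
\|w_k\|_2^2\sim\frac h{2\pi\sqrt{\det\Sigma}}\int_1^a\!\!\int_1^a\frac{dt\,dt'}{t+t'}\sim\frac{\kappa_a\sigma_k^2}{\log h}.
\]
It thus suffices to prove that
\begin{equation}\label{eq:linear}
\limsup_{k\to\infty}\frac{|\sum_xw_k(x)\xi(x)|}{\|w_k\|_2\sqrt{2\log k}}=1\qquad\text{a.s.}
\end{equation}
The Berry--Esseen error for the standardized sum is $O(2^{-k/2})$, which is summable. Gaussian tails and the Borel--Cantelli lemma give the upper bound in \eqref{eq:linear}.

For the lower bound, fix a large integer $r$ and let $\Gamma_k=\{x\colon2^{k-r}<|x|^2\le2^{k+r}\}$. For $k\ge r$,
\[
\sum_{x\notin\Gamma_k}w_k(x)^2\le C2^{k-r}+C\sum_{i\le ah}P(|S_i|^2>2^{k+r})\le C2^{-r}\|w_k\|_2^2.
\]
By Hoeffding's inequality, the sites outside $\Gamma_k$ contribute at most $C2^{-r/2}$ to the upper limit in \eqref{eq:linear}. The sums over $\Gamma_k$, $k\in2r\N$, are independent. By the Berry--Esseen bound and the second Borel--Cantelli lemma, their upper limit in the same normalization is at least $(1-C2^{-r})^{1/2}$. Let $r\to\infty$.
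\end{proof}

\subsection{Linearization}

Let $\gamma$ and $\Phi$ be the standard normal density and distribution function.

\begin{pr}\label{pr:linear}
Let $y\in\R$, and let $H_k$ be $(-\infty,y_k)$ or $(-\infty,y_k]$, where $y_k$ is deterministic and $y_k/\sigma_k\to y$. Then almost surely
\[
\limsup_{k\to\infty}\rho_k^{-1}\big|\Delta\ind{\{Y\in H_k\}}\big|=\gamma(y)\sqrt{2\kappa_a}.
\]
\end{pr}

\begin{proof}
Subtract from the indicator its constant and linear parts, by setting
\[
U:=\ind{\{Y\in H_k\}}-\Phi(y)+\gamma(y)Y/\sigma_k.
\]
We will average $U$ over a family of paths before applying Lemma~\ref{lem:conc}. This multiplies $\delta$ by a factor $K$, but reduces the second moment to order $K^{-2}$.

\emph{Step 1: a family of paths.}
Fix a power of two $K$, and let $k$ be large. Cut $(h,ah]$ into $K$ intervals of length $b=(a-1)h/K$. Sample the positions of the walk at their endpoints. Given these positions, sample independently $K$ random walk bridges over each interval, independently of $\xi$. For $\mathbf i\in\{1,\dots,K\}^K$, let $S^{\mathbf i}$ be the path that follows bridge number $i_p$ over the $p$-th interval. Each $S^{\mathbf i}$ has the law of $(S_t)_{h\le t\le ah}$. Let $N^{\mathbf i}$ be its local times during $(h,ah]$, and define $Y^{\mathbf i}$ and $U^{\mathbf i}$ accordingly.

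Let $r=r(\mathbf i,\mathbf j)$ be the fraction of coordinates at which $\mathbf i$ and $\mathbf j$ agree. We claim that
\begin{equation}\label{eq:overlap}
\sigma_k^{-2}\sum_xN^{\mathbf i}(x)N^{\mathbf j}(x)\to r\qquad\text{in probability.}
\end{equation}
By Lemma~\ref{lem:lt}(iii), a shared bridge contributes $1/K$ in the limit. Two bridges over different intervals lie on a common path of the family, so by the same lemma they contribute $0$.

It remains to consider two different bridges over the same interval. Let $\eta\in(0,1)$. Their common displacement $z$ satisfies $P(S_b=z)\ge\eta/b$, except with probability at most $C_S\sqrt\eta$. To see this, use Chebyshev's inequality for $|z|^2>b/\sqrt\eta$ and count the remaining sites. For such $z$, by \eqref{eq:std}, the probability that a bridge is at any given site after $i$ steps is at most
\[
\alpha_i:=\frac{C_S\,b}{\eta(i+1)(b-i+1)}.
\]
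The conditional expectation of the number of intersections of the two bridges is therefore at most
\[
\sum_{1\le i,l\le b}\alpha_i\wedge\alpha_l\le\Big(\sum_{i=1}^b\sqrt{\alpha_i}\Big)^2\le C_S\,b/\eta=o(\sigma_k^2).
\]
Letting $\eta\to0$ proves \eqref{eq:overlap}.

\emph{Step 2: the second moment of the average.}
By \eqref{eq:overlap}, Lemma~\ref{lem:lt}(ii) and Lindeberg's theorem, $(Y^{\mathbf i},Y^{\mathbf j})/\sigma_k$ converges in law to a pair $(G,G')$ of jointly Gaussian standard variables with correlation $r$. The second moments of both coordinates equal $1$, so their squares are uniformly integrable. Hence
\[
\EE[U^{\mathbf i}U^{\mathbf j}]\to\EE[u(G)u(G')],\qquad u(x):=\ind{\{x\le y\}}-\Phi(y)+\gamma(y)x.
\]
In $L^2(\gamma)$, the function $u$ is the projection of $\ind{\{x\le y\}}$ onto the orthogonal complement of $1$ and $x$. Its coefficients $u_q$ in the orthonormal Hermite basis therefore satisfy $u_0=u_1=0$ and $\sum_qu_q^2\le1$. By Mehler's formula,
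\[
\EE[u(G)u(G')]=\sum_{q\ge2}u_q^2r^q\le r^2.
\]
For independent uniform $\mathbf i$ and $\mathbf j$, the variable $Kr$ is binomial with parameters $K$ and $1/K$, so its second moment is at most $2$. Thus
\begin{equation}\label{eq:avg}
\limsup_{k\to\infty}\Big\|K^{-K}\sum_{\mathbf i}U^{\mathbf i}\Big\|_2\le\frac{\sqrt2}K.
\end{equation}

\emph{Step 3: concentration.}
Let $\widehat\xi(x)$ be a fixed bounded function of $\xi(x)$ with mean $0$, variance $1$ and $\|\widehat\xi(0)-\xi(0)\|_2\le1/K$. Let $\widehat Y$ be the analogue of $Y$ for $\widehat\xi$, so that $\|\widehat Y-Y\|_2\le\sigma_k/K$. Put
\[
W:=\frac{\widehat Y}{\sigma_k}\ind{\{|\widehat Y|\le k^{1/4}\sigma_k\}},\qquad\widehat U:=\ind{\{Y\in H_k\}}-\Phi(y)+\gamma(y)W.
\]
By Hoeffding's inequality given $S$ and Lemma~\ref{lem:lt}(ii), $\widehat Y/\sigma_k$ is bounded in $L^8$. It follows that $\|W-\widehat Y/\sigma_k\|_2\to0$ and $\EE|W-\widehat Y/\sigma_k|=O(k^{-7/4})$. Since $\sum_kk^{-7/4}/\rho_k<\infty$,
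\begin{equation}\label{eq:W}
\Delta W=\EE[\widehat Y\mid\xi]/\sigma_k+o(\rho_k)\qquad\text{a.s.}
\end{equation}

Let $f=K^{-K}\sum_{\mathbf i}\widehat U^{\mathbf i}$. Then $\Delta f=\Delta\widehat U$ and $\|f\|_\infty\le1+k^{1/4}$. By \eqref{eq:avg}, $\|f\|_2\le3/K$ for large $k$. All the bridges are covered by the $K$ paths with constant index $\mathbf i$, so \eqref{eq:hit} allows us to take $\delta=C_aK/k$ in Lemma~\ref{lem:conc}. With $t=2\log k$, the Borel--Cantelli lemma gives
\[
\limsup_{k\to\infty}\rho_k^{-1}|\Delta\widehat U|\le C_aK^{-1/2}\qquad\text{a.s.}
\]
Now $\Delta\ind{\{Y\in H_k\}}=\Delta\widehat U-\gamma(y)\Delta W$. By \eqref{eq:W} and Lemma~\ref{lem:mean} applied to $\widehat\xi$, the upper limit in the statement differs from $\gamma(y)\sqrt{2\kappa_a}$ by at most $C_aK^{-1/2}$. Let $K\to\infty$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:lil}]
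Use the construction of Section~\ref{sec:rate} with $m=1$ and $T=2$. The upper limit in the theorem equals
\[
\Theta:=\limsup_{k\to\infty}\rho_k^{-1}\sup_{f\in\mathcal F_k}|\Delta f|.
\]
Fix $j\ge1$. Each $f_j$ has the form $\ind{\{Y_a\in H\}}$ with $2^j\le a<2^{j+1}$ and $H\in\mathcal H_a$. By the annealed central limit theorem, the quantiles defining $\mathcal H_a$ satisfy $q_i/\|Y_a\|_2\to\Phi^{-1}(i2^{-j})$. Apart from the constants $0$ and $1$, the functions $f_j$ therefore belong to finitely many sequences covered by Proposition~\ref{pr:linear}, with $k-j$ in place of $k$. Since $\rho_{k-j}\sim\rho_k$ and $\gamma\le\gamma(0)=(2\pi)^{-1/2}$, Proposition~\ref{pr:chain} gives
\[
\Theta\le\max_{2^j\le a<2^{j+1}}\sqrt{\kappa_a/\pi}+\eta_j\qquad\text{a.s.}
\]

For the lower bound take $n=N$, so that $a=2^j$, and choose $z$ so that the point $y-2\ell$ of the construction is the median $q_{2^{j-1}}$. For $f=\ind{\{Z_N\le z\}}$ we then have $f_j=\ind{\{Y_a\le q_{2^{j-1}}\}}$. Proposition~\ref{pr:linear} applies with limit point $0$, and with Proposition~\ref{pr:chain} it gives
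\[
\Theta\ge\sqrt{\kappa_{2^j}/\pi}-\eta_j\qquad\text{a.s.}
\]
As $j\to\infty$, both bounds tend to $\sqrt{(\log2)/\pi}$.
\end{proof}

\end{document}
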